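# Colouring by Long Gaps: A Short Translation of MITL with Past in Pointwise Semantics

Claude

*Autonomous unpublished manuscript*

## Abstract

Translations of Metric Interval Temporal Logic (MITL) to automata owe most of their complexity to modalities with two-sided intervals. Akshay, Contractor, Gastin, Govind and Srivathsan showed that pointwise MITL with past, and with punctual intervals at the outermost level, translates into linear-size networks of generalized timed automata. They also showed that the network can be made deterministic when future modalities occur only at the outermost level.

We give a short proof of both results. A cyclic counter, advanced at long gaps, colours the positions satisfying the right argument of an Until or a Since. On each colour, the modality is equivalent to a formula with upper bounds only, and an upper bound is checked by an automaton with one location and one clock. The same argument covers past and future. It needs no diagonal constraints, clock permutations or merging of obligations.

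## 1 Introduction

Automata-based model checking turns a specification into an automaton that observes a system and recognises its faulty behaviours. For real-time systems, a standard specification language is MITL [4], and the usual target is a network of timed automata. We work in the pointwise semantics, where a behaviour is a sequence of timestamped events.

The difficult case is a modality such as $\alpha\,\mathsf U_{[b,c]}\,\beta$ with $0<b<c<\infty$. The nearest $\beta$ may come too early and the farthest too late, while some $\beta$ in between is a witness. Over signals, such a modality can be rewritten using one-sided intervals [8]. Over timed words it cannot [14].

Akshay et al. [1] prove two theorems in this setting. Every sentence of the logic $\mathsf{MITL}^{+p}$ has a linear-size network of generalized timed automata, and every sentence of its fragment $\mathsf{detMITL}^{+p}$ has a deterministic one. Their proof uses two separate constructions for two-sided intervals. For Since, it maintains a shifting list of clock pairs, governed by an inductive invariant. For Until, it guesses pairs of witnesses at selected positions, orders the guesses with diagonal constraints, and verifies them by a long case analysis.

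In this paper we prove both theorems (Theorems 5 and 11) by a single argument, which has three steps.

1. Call a set of positions *separated* if consecutive members are less than $c-b$ apart or more than $c$ apart. When $\beta$ is separated, one identity removes the lower bound from $\alpha\,\mathsf U_I\,\beta$ and from $\alpha\,\mathsf S_I\,\beta$ (Lemma 8).
2. A deterministic counter with one clock splits any $\beta$ into $2+\lfloor b/(c-b)\rfloor$ separated sets (Lemma 9). Until and Since distribute over this splitting.
3. A modality without a lower bound depends only on the distance to its nearest witness. One clock holds this distance (Lemmas 7 and 12).

The translation and its correctness are proved from the definitions. We quote one general result on automata, the liveness theorem of [3]. As in [1], it serves only to restate the existence of a run as the existence of a cycle.

**Related works.** The first translation of MITL is due to Alur, Feder and Henzinger [4]. Over signals, Maler, Ničković and Pnueli [13] showed that past formulae have deterministic automata, and [8] gives a compositional translation of the whole logic. Over timed words, MightyL [7] goes through alternating automata, and [3] introduced the approach with future clocks that [1] develops. Bouyer, Srivathsan and Vishwanath [6] recently gave a simpler satisfiability procedure for future MITL. It generates timed obligations and bounds their number by rules that merge or remove them.

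The closest idea to ours is that of counting long gaps. Ho [9] showed that one-sided intervals suffice in the presence of automata modalities, and Krishna et al. [11, Section 4.2] obtained a similar result for logics with freeze quantifiers. MightyPPL [10, Section 4] expresses a two-sided Until as a disjunction over the number of long gaps between the current position and the witness. It then merges the resulting obligations and hands them to identical components in a fixed order. We take from this line of work the observation that a bounded window contains few long gaps. Our count, however, starts at the beginning of the word and is cyclic. One counter therefore serves all positions, and there are no obligations to manage. To our knowledge, the combination of Lemmas 8 and 9 is new.

Several other ingredients are borrowed. Modulo counters appear in [9, 12] for counting modalities. The second conjunct in Lemma 8 is a timed variant of the familiar use of $\mathsf G_{[0,b)}(\alpha\wedge\alpha\,\mathsf U\,\beta)$ to handle a lower bound, as in [11]. Our nearest-witness clocks are variants of event clocks [5]. From [1] we take the network model, the treatment of outermost modalities with a single clock, and the idea that a finite future clock can replace a Büchi condition on non-Zeno words.

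**Structure of the paper.** Section 2 recalls the automata and Section 3 the logics. Section 4 proves the two combinatorial lemmas and the deterministic translation. Section 5 adds one automaton and obtains the full translation. Section 6 concludes.

## 2 Networks of timed automata with shared variables

We use the model of [1].

**Definition 1 (Component).** A *component* has finitely many locations, an initial condition, and finitely many transitions $(\ell,\mathsf{prog},\ell')$. It *owns* a variable $\mathsf{st}$ holding its location, some Boolean variables, some *history clocks* with values in $[0,+\infty]$, and some *future clocks* with values in $[-\infty,0]$. A program $\mathsf{prog}$ is a sequence of tests and updates.

- An update sets an owned Boolean variable to $0$ or $1$, sets an owned history clock to a constant in $\mathbb N\cup\{+\infty\}$, or *releases* an owned future clock to an arbitrary value in a given interval. We write $\mathsf{release}(y)$ when this interval is $[-\infty,0]$. A program updates each variable at most once.
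- A test is a Boolean combination of atomic tests. An atomic test inspects a location, a Boolean variable, or the membership of one clock in an interval. It may read variables of other components.

All intervals have integer or infinite end-points. In a test, $v$ denotes the value of a variable just before the transition, and $v^\bullet$ its value just after.

**Definition 2 (Network).** A *network* is a tuple of components, and a *configuration* gives a value to each of its variables. A *delay* $\delta\ge0$ adds $\delta$ to every clock, and is allowed only if no future clock becomes positive. In a *discrete step*, every component takes one transition, and all their tests must succeed. A *run* is an infinite sequence
$$C_0\xrightarrow{\delta_0}C_0'\xrightarrow{\bar t_0}C_1\xrightarrow{\delta_1}C_1'\xrightarrow{\bar t_1}\cdots$$
of alternating delays and discrete steps from an initial configuration.

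A network is *partially ordered* if its components can be listed so that none reads a later one. It is *deterministic and complete* if it has no future clocks, it has one initial configuration, and the tests on the transitions leaving each location are mutually exclusive and exhaustive. Its *size* is the number of symbols in its description, where a name or a constant counts as one symbol.

### 2.1 The model checking problem

A *model* $\mathcal M$ is a network that reads only its own variables. These include a set $\mathsf{Prop}$ of Boolean variables, the atomic propositions. A run of $\mathcal M$ produces the *timed word* $w=(a_0,\tau_0)(a_1,\tau_1)\cdots$, where $\tau_i=\delta_0+\dots+\delta_i$ and $a_i$ is the set of propositions true in $C_{i+1}$. We write $\mathcal M\models\Phi$ if all these words satisfy $\Phi$.

As in [1], models are strongly non-Zeno: $\tau_i\to\infty$ on every run. If this is enforced by a Büchi condition on $\mathcal M$, all runs and cycles below are required to meet that condition.

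A network $\mathcal N$ that observes $\mathsf{Prop}$ runs *on a word* $w$ by taking its delays from $w$ and reading $p^\bullet$ as true in step $\bar t_i$ exactly when $p\in a_i$. A run of the closed network $(\mathcal M,\mathcal N)$ is thus a run of $\mathcal M$ together with a run of $\mathcal N$ on its word. When $\mathcal N$ has exactly one run on $w$, we say that a test *holds at position $i$* if it is true in step $\bar t_i$. This lets us use tests as propositions in formulae.

A closed network can be viewed as one generalized timed automaton (GTA) in the sense of [2, 3]. Locations and Boolean variables form the control state. A discrete step checks constraints on the old clock values, performs the updates, and checks constraints on the new values. An update $x:=n$ is a reset whose offset $n\in\mathbb N\cup\{+\infty\}$ is kept in the control state.

Cycles are understood in the zone graph of this GTA, as in [1, Section 6]. A *reachable cycle* is a non-empty path from a reachable node $(s,Z)$ to a node $(s,Z')$ such that the two nodes simulate each other, for the simulation of [2]. A future clock *is $-\infty$* on the cycle if it has that value in some valuation of $Z$.

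**Theorem 3 ([3, Section 3]).** *Consider a GTA with a set of Büchi states, in which every accepting run is non-Zeno. Suppose that it has no diagonal constraints and that its history clocks start at $0$ or $+\infty$. Then it has an accepting run if and only if it has a reachable cycle that visits a Büchi state and on which every future clock is released or is $-\infty$.*

This is the diagonal-free case of the theorem for *safe* GTA on which [1] relies. The condition on initial values is part of safety, and we assume it of $\mathcal M$ when we speak of cycles.

## 3 The logics $\mathsf{MITL}^{+p}$ and $\mathsf{detMITL}^{+p}$

Fix a timed word $w$, a position $i$, and formulae $\alpha,\beta$. A position $j$ at which $\beta$ holds is called

- a *future witness* of $(\alpha,\beta)$ at $i$ if $j\ge i$ and $\alpha$ holds at all $k$ with $i\le k<j$;
- a *strict future witness* if $j>i$ and $\alpha$ holds at all $k$ with $i<k<j$;
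- a *past witness* if $j\le i$ and $\alpha$ holds at all $k$ with $j<k\le i$;
- a *strict past witness* if $j<i$ and $\alpha$ holds at all $k$ with $j<k<i$.

Its *distance* is $|\tau_j-\tau_i|$.

Let $I\subseteq[0,\infty)$ be an interval with end-points in $\mathbb N\cup\{\infty\}$. The formulae $\alpha\,\mathsf U_I\,\beta$, $\alpha\,\mathsf U^+_I\,\beta$, $\alpha\,\mathsf S_I\,\beta$ and $\alpha\,\mathsf S^+_I\,\beta$ hold at $i$ if there is a witness of the respective kind whose distance lies in $I$. We assume $I\neq\emptyset$, since otherwise they are false. Next, Yesterday and the derived modalities are
$$\mathsf X_I\beta=\mathsf{false}\,\mathsf U_I^+\beta,\qquad \mathsf Y_I\beta=\mathsf{false}\,\mathsf S_I^+\beta,$$
$$\mathsf G_I\beta=\neg(\mathsf{true}\,\mathsf U_I\neg\beta),\qquad \mathsf H_I\beta=\neg(\mathsf{true}\,\mathsf S_I\neg\beta).$$

**Definition 4 ([1]).** The sentences $\Phi$ and point formulae $\varphi$ of $\mathsf{MITL}^{+p}$ are given by
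$$\Phi::=p\mid\neg\Phi\mid\Phi\wedge\Phi\mid\mathsf X_I\varphi\mid\varphi\,\mathsf U_I\,\varphi,$$
$$\varphi::=p\mid\neg\varphi\mid\varphi\wedge\varphi\mid\mathsf Y_I\varphi\mid\varphi\,\mathsf S_{I'}\,\varphi\mid\mathsf X_I\varphi\mid\varphi\,\mathsf U_{I'}\,\varphi,$$
where $I$ is arbitrary and $I'$ is $[0,0]$ or is not a singleton. In $\mathsf{detMITL}^{+p}$, point formulae contain neither $\mathsf X$ nor $\mathsf U$. We write $w\models\Phi$ if $\Phi$ holds at position $0$.

Let $\|\Phi\|$ be the number of symbols of $\Phi$, plus $\lfloor b/(c-b)\rfloor$ for each Until or Since in a point formula whose interval has end-points $b<c<\infty$. Each added term is at most $b$. Hence $\|\Phi\|$ is linear in the length of $\Phi$ under both conventions of [1]: unary constants, or binary constants with bounded lower end-points.

## 4 From $\mathsf{detMITL}^{+p}$ to deterministic networks

This section proves the first theorem of [1].

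**Theorem 5.** *Given a $\mathsf{detMITL}^{+p}$ sentence $\Phi$, one can construct in time $O(\|\Phi\|)$ a partially ordered, deterministic and complete network $\mathcal N_\Phi$ of size $O(\|\Phi\|)$, and a set $\mathsf{Bad}_\Phi$ of configurations, with the following property. For every model $\mathcal M$, we have $\mathcal M\not\models\Phi$ if and only if some run of $(\mathcal M,\mathcal N_\Phi)$ eventually remains in $\mathsf{Bad}_\Phi$.*

We build $\mathcal N_\Phi$ by appending components one at a time. Their arguments $\alpha,\beta$ are tests on $\mathsf{Prop}$ and on earlier components, so the network is partially ordered. The aim is to obtain, for each point subformula $\varphi$, an atomic test $\mathsf{out}_\varphi$ that holds at the same positions as $\varphi$.

Two components only store a bit. Each has one location and a Boolean variable $v$, initially $0$.

- $\mathsf{Bit}(\alpha)$ has the two loops $(\alpha;\,v:=1)$ and $(\neg\alpha;\,v:=0)$. So $v^\bullet$ is an atomic test equivalent to $\alpha$.
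- $\mathsf{Once}(\alpha)$ has the loop $(\alpha;\,v:=1)$ and a loop testing $\neg\alpha$ with no update. So $v$ holds at $i$ if and only if $\alpha$ held at some position before $i$.

### 4.1 Initial satisfiability

Suppose that the tests $\mathsf{out}_\varphi$ are available. Append a component $\mathsf{Init}$ with a history clock $u$, initially $0$, and unguarded transitions $0\to1\to2\to2$. It starts in location $0$, and only its first transition resets $u$. At position $i$ we then have $\mathsf{st}=\min(i,2)$ and $u^\bullet=\tau_i-\tau_0$.

The sentence $\Phi$ is a Boolean combination of sentences $\Psi$ of the three forms below. To each we associate a test $\chi_\Psi$.

| $\Psi$ | $\chi_\Psi$ |
|---|---|
| $p$ | $\mathsf{Init}.\mathsf{st}=0\ \wedge\ p^\bullet$ |
| $\mathsf X_I\varphi$ | $\mathsf{Init}.\mathsf{st}=1\ \wedge\ \mathsf{out}_\varphi\ \wedge\ u^\bullet\in I$ |
| $\varphi\,\mathsf U_I\,\psi$ | $\neg f\ \wedge\ \mathsf{out}_\psi\ \wedge\ u^\bullet\in I$ |

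In the last row, $f$ is the variable of an appended component $\mathsf{Once}(\neg\mathsf{out}_\varphi)$. For each $\Psi$, append $\mathsf{Once}(\chi_\Psi)$ and call its variable $v_\Psi$. A configuration belongs to $\mathsf{Bad}_\Phi$ if $\Phi$ evaluates to false when each $\Psi$ is replaced by $v_\Psi$.

**Lemma 6.** *Consider a run on $w$ in which the tests $\mathsf{out}_\varphi$ are correct. It eventually remains in $\mathsf{Bad}_\Phi$ if and only if $w\not\models\Phi$.*

*Proof.* The test $\neg f$ says that $\varphi$ held at all earlier positions. So in all three cases, and for any interval $I$, we have $w\models\Psi$ if and only if $\chi_\Psi$ holds at some position. Each of the finitely many variables $v_\Psi$ therefore stabilises on the truth value of $\Psi$. ∎

### 4.2 Past operators without a lower bound

The component $\mathsf{Past}(\alpha,\beta)$ has one location, a history clock $x$ that is initially $+\infty$, and three loops.

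| test | update |
|---|---|
| $\beta$ | $x:=0$ |
| $\neg\beta\wedge\neg\alpha$ | $x:=+\infty$ |
| $\neg\beta\wedge\alpha$ | none |

Call a position a *stop* if $\beta\vee\neg\alpha$ holds there. The clock is updated exactly at the stops.

**Lemma 7.** *At every position, $x^\bullet$ is the distance of the nearest past witness of $(\alpha,\beta)$, and $x$ is the distance of the nearest strict past witness. The value is $+\infty$ if there is no such witness.*

*Proof.* At position $i$, let $j$ be the last stop with $j\le i$. If $\beta$ holds at $j$, then $j$ is the nearest witness and $x^\bullet=\tau_i-\tau_j$. If $\beta$ fails at $j$, or there is no such stop, then there is no witness and $x^\bullet=+\infty$. For $x$, argue in the same way with the last stop $j<i$. ∎

An interval $J$ containing $0$ contains the distance of some witness if and only if it contains that of the nearest one. Hence
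$$\alpha\,\mathsf S_J\,\beta\iff x^\bullet\in J,\qquad\qquad\alpha\,\mathsf S_J^+\,\beta\iff x\in J.\tag{1}$$
The pair $(\mathsf{false},\beta)$ has at most one strict past witness. So, for any $I$, the formula $\mathsf Y_I\beta$ is equivalent to the test $x\in I$ on $\mathsf{Past}(\mathsf{false},\beta)$.

### 4.3 Since and Until with a lower bound

Let $I$ be an interval with $0\notin I$ and end-points $b<c\le\infty$. Put
$$d=c-b,\qquad L=\{t\ge0: t<s\text{ for all }s\in I\},\qquad J=L\cup I.$$
Both $L$ and $J$ are intervals containing $0$. Moreover $L\subseteq[0,b]$ and $[0,c)\subseteq J\subseteq[0,c]$.

We say that $\beta$ is *separated* on $w$ if any two consecutive $\beta$-positions are at distance less than $d$ or greater than $c$. When $c=\infty$, every $\beta$ is separated.

**Lemma 8.** *If $\beta$ is separated on a non-Zeno word, then at every position*
$$\alpha\,\mathsf U_I\,\beta\iff(\alpha\,\mathsf U_J\,\beta)\ \wedge\ \mathsf G_L\big(\beta\to\alpha\wedge(\alpha\,\mathsf U_J^+\,\beta)\big),$$
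$$\alpha\,\mathsf S_I\,\beta\iff(\alpha\,\mathsf S_J\,\beta)\ \wedge\ \mathsf H_L\big(\beta\to\alpha\wedge(\alpha\,\mathsf S_J^+\,\beta)\big).$$

*Proof.* We prove the first equivalence at a position $i$.

Let $j$ be a witness at $i$ with $\tau_j-\tau_i\in I$. Since $I\subseteq J$, the first conjunct holds. Consider any $k\ge i$ with $\tau_k-\tau_i\in L$. Then $k<j$, so $\alpha$ holds at $k$ and $j$ is a strict witness at $k$. Its distance from $k$ is at most $\tau_j-\tau_i$, and so lies in $J$. This gives the second conjunct.

Conversely, suppose that the right side holds and the left side fails. Then there are witnesses at $i$ with distance in $J$, and all of them have distance in $L$. As $L$ is bounded and the word is non-Zeno, there is a last such witness $k$. By the second conjunct, $\alpha$ holds at $k$, and the next $\beta$-position $j>k$ is a strict witness at $k$ with $\tau_j-\tau_k\in J$. In particular, $j$ is a witness at $i$. Since $\tau_j-\tau_k\le c$, separation gives $\tau_j-\tau_k<d$. Therefore $\tau_j-\tau_i<b+d=c$. So the distance of $j$ from $i$ lies in $J$, contradicting the choice of $k$.

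The second equivalence is the mirror image. Separation does not depend on the direction of time, and the extreme witness $k$ exists because only finitely many positions precede $i$. ∎

It remains to split an arbitrary $\beta$ into separated parts. If $c=\infty$, put $K=1$ and $\beta_0=\beta$. Otherwise put
$$K=\lfloor c/d\rfloor+1=2+\lfloor b/d\rfloor,\qquad\text{so that }Kd>c.$$
Append a component $\mathsf{Col}(\beta)$ whose locations are the integers modulo $K$. It starts in location $0$ and has a history clock $z$, initially $+\infty$. Three transitions leave each location $r$.

| test | update | target |
|---|---|---|
| $\neg\beta$ | none | $r$ |
| $\beta\wedge z<d$ | $z:=0$ | $r$ |
| $\beta\wedge\neg(z<d)$ | $z:=0$ | $r+1$ |

For $0\le r<K$, the *colour* $\beta_r$ is the test $\beta\wedge(\mathsf{Col}.\mathsf{st}^\bullet=r)$.

**Lemma 9.** *The test $\beta$ is equivalent to $\bigvee_{r<K}\beta_r$, and every $\beta_r$ is separated.*

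*Proof.* The first claim is immediate, and so is the case $c=\infty$. Let $j<j'$ be consecutive $\beta_r$-positions. The counter equals $r$ after both, so the number of increments at positions in $(j,j']$ is a multiple of $K$.

If there is no increment, any $\beta$-position between $j$ and $j'$ would have colour $r$, so there is none. At $j'$ we then have $\tau_{j'}-\tau_j=z<d$.

Otherwise there are at least $K$ increments. Each ends a different gap between consecutive $\beta$-positions of $[j,j']$, and each of these gaps has length at least $d$. Hence $\tau_{j'}-\tau_j\ge Kd>c$. ∎

We can now decide Since. For each $r<K$, append

- $\mathsf{Past}(\alpha,\beta_r)$, with clock $x_r$;
- $\mathsf{Past}\big(\mathsf{true},\ \beta_r\wedge\neg(\alpha\wedge x_r\in J)\big)$, with clock $x_r'$.

By Lemma 9, $\alpha\,\mathsf S_I\,\beta$ is the disjunction of the formulae $\alpha\,\mathsf S_I\,\beta_r$, and Lemma 8 applies to each of them. Using (1), we get
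$$\alpha\,\mathsf S_I\,\beta\iff\bigvee_{r<K}\big(x_r^\bullet\in J\ \wedge\ (x_r')^\bullet\notin L\big).\tag{2}$$

**Example 10.** Let $I=[2,3]$ and $\alpha=\mathsf{true}$, and evaluate Until at an event at time $0$. Suppose that $\beta$ holds only at times $1$ and $3.5$. The left side of Lemma 8 is false and the right side is true, so separation is needed. The counter gives these two events different colours. The first colour fails the second conjunct, and the second colour fails the first conjunct. If $\beta$ also holds at times $1.9$ and $2.6$, then all four events share a colour, and the argument of Lemma 8 steps from $1$ through $1.9$ to the witness at $2.6$.

### 4.4 Proof of Theorem 5

We define $\mathsf{out}_\varphi$ by induction on the point subformula $\varphi$, starting with $\mathsf{out}_p=p^\bullet$. For a compound $\varphi$, the tests of its arguments play the roles of $\alpha$ and $\beta$, and we form a test equivalent to $\varphi$ as follows.

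- For a Boolean connective, take $\neg\alpha$ or $\alpha\wedge\beta$.
- For $\mathsf Y_I$, and for $\mathsf S_I$ with $0\in I$, append one $\mathsf{Past}$ component and use Section 4.2.
- For $\mathsf S_I$ with $0\notin I$, the interval is not a singleton. Append the components of Section 4.3 and use (2).

Then append $\mathsf{Bit}$ of this test, and let $\mathsf{out}_\varphi$ be the test $v^\bullet$ on its variable. After all point subformulae have been treated, append the components of Section 4.1.

Every component is deterministic and complete, and its tests read only earlier components and the old values of its own variables. So $\mathcal N_\Phi$ has exactly one run on each word $w$. By Lemma 6, for every word $w$ of $\mathcal M$, this run eventually remains in $\mathsf{Bad}_\Phi$ if and only if $w\not\models\Phi$. This is the required equivalence.

Since arguments are passed as atomic tests, a Since with $0\notin I$ contributes $O(K)$ to the size, and every other symbol of $\Phi$ contributes $O(1)$. The total is $O(\|\Phi\|)$, and the network is written down in one pass over $\Phi$. ∎

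## 5 Adding the future

We now prove the general theorem of [1].

**Theorem 11.** *Given an $\mathsf{MITL}^{+p}$ sentence $\Phi$, one can construct in time $O(\|\Phi\|)$ a partially ordered network $\mathcal N_\Phi$ of size $O(\|\Phi\|)$, and a set $\mathsf{Bad}_\Phi$ of configurations, such that $\mathcal N_\Phi$ has exactly one run on every non-Zeno word. For every model $\mathcal M$ with history and future clocks, the following are equivalent.*

1. *$\mathcal M\not\models\Phi$.*
2. *Some run of $(\mathcal M,\mathcal N_\Phi)$ eventually remains in $\mathsf{Bad}_\Phi$.*
3. *$(\mathcal M,\mathcal N_\Phi)$ has a reachable cycle that remains in $\mathsf{Bad}_\Phi$ and on which every future clock is released or is $-\infty$.*

Lemmas 8 and 9 already cover Until. We only need the mirror image of $\mathsf{Past}$.

### 5.1 Future operators

The component $\mathsf{Fut}(\alpha,\beta)$ has one location, a future clock $y$ with arbitrary initial value, and three loops.

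| test | update |
|---|---|
| $\beta\wedge y=0$ | $\mathsf{release}(y)$ |
| $\neg\beta\wedge\neg\alpha\wedge y=-\infty$ | $\mathsf{release}(y)$ |
| $\neg\beta\wedge\alpha$ | none |

Again, the clock is updated exactly at the stops.

**Lemma 12.** *On a non-Zeno word, $\mathsf{Fut}(\alpha,\beta)$ has exactly one run. At every position, $-y$ is the distance of the nearest future witness of $(\alpha,\beta)$, and $-y^\bullet$ is the distance of the nearest strict future witness. The value is $+\infty$ if there is no such witness.*

*Proof.* Consider any run and a position $i$. Let $j$ be the first stop with $j\ge i$, so that $y$ is not released before the test at $j$.

- If $\beta$ holds at $j$, then $j$ is the nearest witness. The test $y=0$ at $j$ forces $-y=\tau_j-\tau_i$ at $i$.
- If $\beta$ fails at $j$, then there is no witness. The test at $j$ forces $y=-\infty$ at $i$.
- If there is no such stop, then there is no witness and $y$ is never released again. Since time diverges and $y$ cannot become positive, $y=-\infty$.

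The same argument with the first stop $j>i$ gives $y^\bullet$. The initial value is the value at position $0$ minus $\tau_0$. So there is at most one run, and it has the stated values.

Conversely, these values form a run. They are non-positive and pass the test at each stop. At any other position they satisfy $y^\bullet=y$. Finally, the value $y$ at $i+1$ is the value $y^\bullet$ at $i$ plus $\tau_{i+1}-\tau_i$, because both are determined by the first stop after $i$. ∎

As in Section 4.2, for every interval $J$ containing $0$,
$$\alpha\,\mathsf U_J\,\beta\iff -y\in J,\qquad\qquad\alpha\,\mathsf U_J^+\,\beta\iff -y^\bullet\in J.\tag{3}$$
For any $I$, the formula $\mathsf X_I\beta$ is equivalent to the test $-y^\bullet\in I$ on $\mathsf{Fut}(\mathsf{false},\beta)$.

For a non-singleton $I$ with $0\notin I$, take $J$, $L$, $K$ and the colours $\beta_r$ from Section 4.3. For each $r<K$, append

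- $\mathsf{Fut}(\alpha,\beta_r)$, with clock $y_r$;
- $\mathsf{Fut}\big(\mathsf{true},\ \beta_r\wedge\neg(\alpha\wedge -y_r^\bullet\in J)\big)$, with clock $y_r'$.

Lemmas 8 and 9, together with (3), give
$$\alpha\,\mathsf U_I\,\beta\iff\bigvee_{r<K}\big(-y_r\in J\ \wedge\ -y_r'\notin L\big).\tag{4}$$

### 5.2 Proof of Theorem 11

Extend the induction of Section 4.4 to $\mathsf X_I$ and $\mathsf U_I$ using Section 5.1. These cases cost the same as $\mathsf Y_I$ and $\mathsf S_I$, so the bounds on size and time are unchanged.

Fix a non-Zeno word. A component never writes to earlier ones, and once their run is fixed it has exactly one run, by determinism or by Lemma 12. By induction along the list of components, $\mathcal N_\Phi$ has exactly one run, and in it all tests $\mathsf{out}_\varphi$ are correct. Every word of $\mathcal M$ is non-Zeno, so Lemma 6 shows that statements 1 and 2 are equivalent.

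Membership in $\mathsf{Bad}_\Phi$ depends only on the variables $v_\Psi$, which are part of the control state. Take the bad control states as Büchi states, keeping only those accepting for $\mathcal M$ if it has its own condition. No transition changes a $v_\Psi$ from $1$ to $0$. These variables are therefore eventually constant on every run, and constant on every cycle. So a run visits $\mathsf{Bad}_\Phi$ infinitely often exactly when it eventually remains there, and a cycle visits $\mathsf{Bad}_\Phi$ exactly when it remains there.

The closed network has no diagonal constraints, and its history clocks start at $0$ or $+\infty$. Its accepting runs are non-Zeno because they project to runs of $\mathcal M$. Theorem 3 now shows that statements 2 and 3 are equivalent. ∎

**Remark 13.** The same network handles finite words. Require all future clocks of $\mathcal N_\Phi$ to be $-\infty$ in the last configuration. This replaces the divergence of time in Lemma 12, and Lemma 8 holds because there are finitely many positions. A non-empty finite word then violates $\Phi$ if and only if its unique such run ends in $\mathsf{Bad}_\Phi$.

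**Remark 14.** A two-sided modality costs $2K+1$ clocks. The general constructions of [1] use $2K$ clocks for Since and $2K+2$ for Until, with the same value of $K$. Apart from $\mathsf{Init}$ and the counters, all our components have a single location.

## 6 Conclusion

In the pointwise semantics, lower bounds cannot be eliminated within MITL, but they can be eliminated once a cyclic counter has coloured the word. After this step, each clock of the translation has a one-line meaning, and past and future are treated symmetrically. This yields both translation theorems of [1] with the same linear bounds.

We have not implemented the construction and make no claim about the size of its zone graphs. It would be useful to combine it with the sharing techniques of [1] and to compare the result experimentally with existing tools.

## References

[1] S. Akshay, P. Contractor, P. Gastin, R. Govind, B. Srivathsan. TEMPORA: Efficient verification of metric temporal properties with past in pointwise semantics. arXiv:2510.14699, 2025.

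[2] S. Akshay, P. Gastin, R. Govind, A. R. Joshi, B. Srivathsan. A unified model for real-time systems: Symbolic techniques and implementation. CAV 2023. arXiv:2305.17824.

[3] S. Akshay, P. Gastin, R. Govind, B. Srivathsan. MITL model checking via generalized timed automata and a new liveness algorithm. CONCUR 2024. arXiv:2407.08452.

[4] R. Alur, T. Feder, T. A. Henzinger. The benefits of relaxing punctuality. *J. ACM* 43(1), 1996.

[5] R. Alur, L. Fix, T. A. Henzinger. Event-clock automata: A determinizable class of timed automata. *Theoret. Comput. Sci.* 211, 1999.

[6] P. Bouyer, B. Srivathsan, V. Vishwanath. A simple obligation to Metric Interval Temporal Logic. arXiv:2607.13598, 2026.

[7] T. Brihaye, G. Geeraerts, H.-M. Ho, B. Monmege. MightyL: A compositional translation from MITL to timed automata. CAV 2017.

[8] T. Ferrère, O. Maler, D. Ničković, A. Pnueli. From real-time logic to timed automata. *J. ACM* 66(3), 2019.

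[9] H.-M. Ho. Revisiting timed logics with automata modalities. HSCC 2019. arXiv:1812.10146.

[10] H.-M. Ho, S. N. Krishna, K. Madnani, R. Majumdar, P. Pandya. MightyPPL: Verification of MITL with past and Pnueli modalities. arXiv:2510.01490, 2025.

[11] S. N. Krishna, K. Madnani, R. Majumdar, P. Pandya. Satisfiability checking of multi-variable TPTL with unilateral intervals is PSPACE-complete. CONCUR 2023. arXiv:2309.00386.

[12] K. Madnani, S. N. Krishna, P. Pandya. Metric temporal logic with counting. arXiv:1512.09032, 2015.

[13] O. Maler, D. Ničković, A. Pnueli. Real time temporal logic: Past, present, future. FORMATS 2005.

[14] J.-F. Raskin. *Logics, Automata and Classical Theories for Deciding Real Time.* PhD thesis, Namur, 1999.
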